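\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\PP{\mathcal P}
\def\g{\gamma}
\def\e{\varepsilon}
\def\Cl{\mathsf{Cl}}
\def\new{\mathsf{new}}
\def\fil{\mathsf{fill}}
\renewcommand{\theenumi}{\alph{enumi}}

\title{A phase transition for the homotopy type of higher-order\\
age-dependent random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the topology of the clique complex of the age-dependent random connection model has a sharp phase transition.
In dimension one, every component in a finite window is homotopy equivalent to a wedge of spheres as long as the parameter $\g$ is at most $1/2$.
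The Betti numbers of a component then determine its homotopy type.
As soon as $\g>1/2$, every finitely generated abelian group is the $q$th integral homology group of a positive density of components, in each degree $q\ge16$.
In dimensions two and higher, this happens for every $\g$.
In these regimes, the Betti numbers over $\mathbb F_p$ and over $\mathbb Q$ differ by a term of volume order for every prime $p$, and a window of volume $n$ contains cyclic torsion of all orders up to $n^{c/\log\log n}$.
We also locate the transition for a two-parameter family of connection kernels.
\end{abstract}

\noindent{\small\textbf{\textit{MSC Classification:}} 60D05, 55U10, 55P15, 05C80}

\section{Introduction}
\label{sec:int}

Simplicial complexes are a standard way to record group interactions in a network, and their Betti numbers are the standard summary of the resulting shape.
To interpret this summary, one needs a null model whose topology is understood.

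The \emph{age-dependent random connection model (ADRCM)} of Gracar, Grauer, L\"uchtrath and M\"orters~\cite{gglm} is a natural candidate, since it combines power-law degrees with clustering.
Hirsch and Juhasz~\cite{hj} proposed its clique complex as a model for higher-order networks.
They proved a central limit theorem for the Betti numbers when $\g<1/4$, showed that the fluctuations of the edge count turn from Gaussian to stable at $\g=1/2$, and used Betti numbers to test the model against collaboration data.
Limit theorems for clique and subtree counts followed in~\cite{ho,hlo}.
For non-spatial preferential attachment, the growth of Betti numbers and the connectivity of the infinite complex are studied in~\cite{ssyh,siu}.

These works leave open what kind of space the ADRCM produces.
If a complex is a wedge of spheres up to homotopy, then its Betti numbers describe it completely.
If its homology has torsion, then they miss information, and they even depend on the coefficient field.
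Which case holds is a basic question for any family of clique complexes.
For Erd\H os--R\'enyi graphs it is the subject of Kahle's bouquet-of-spheres conjecture, whose rational version is proved in~\cite{kahle}.
For unit disk graphs it was posed in~\cite[Problem~7.3]{afv}.
For circular-arc graphs it was settled in~\cite{arcs}, and G\'omez~\cite{gomez} treated some circular decomposable metrics.
We are not aware of an earlier answer for a scale-free spatial network.

The contributions of this paper are the following.
\begin{enumerate}
\item In the one-dimensional model of~\cite{hj} with $\g\le1/2$, we identify the homotopy types of finite components. They are exactly the finite wedges of spheres.
\item For all other values of $\g$ and of the dimension, we show that arbitrary torsion occurs with positive density in every degree $q\ge16$. We also bound from below the orders of torsion found in a finite window.
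\item We extend both statements to kernels with two independent exponents.
\end{enumerate}

The transition comes from a single inequality.
On the line, the connection range is a supermodular function of the two birth times exactly when $\g\le 1/2$.
Supermodularity restricts how edges can cross, and this lets us split the complex into a wedge along any edge.
For $\g>1/2$ it fails, but only through a kink at equal birth times.
We show that an arbitrarily weak kink suffices to encode integer arithmetic in a union of two cliques.
A longer computation needs more vertices, but the degree in which its result appears stays fixed.

Section~\ref{sec:mod} states the results.
Section~\ref{sec:wedge} treats the phase without torsion.
Section~\ref{sec:prob} reduces the remaining theorems to a deterministic construction, which is carried out in Section~\ref{sec:moore}.
Section~\ref{sec:conc} collects open questions.

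\section{Model and main results}
\label{sec:mod}

Fix $d\ge1$, $\beta>0$ and $\g\in(0,1)$, and put $\g':=1-\g$.
Let $\PP$ be a Poisson process of intensity one on $\R^d\times(0,1]$.
A point $(x,u)$ has \emph{position} $x$ and \emph{birth time} $u$.
Two points $(x,u)$ and $(y,v)$ are adjacent if
\begin{equation}\label{eq:edge}
|x-y|\le\rho(u,v):=\Big(\frac\beta2\,(u\wedge v)^{-\g}(u\vee v)^{-\g'}\Big)^{1/d},
\end{equation}
where $|\cdot|$ is the Euclidean norm.
This is the ADRCM with indicator profile, and $d=1$ is the model of~\cite{hj}.
We write $\Cl(H)$ for the clique complex of a graph $H$.
Let $G$ be the clique complex on $\PP$, and let $G_n$ be the clique complex on the points with position in $[0,n^{1/d}]^d$.

A \emph{wedge of spheres} is a finite wedge of spheres of positive, possibly different, dimensions.
The empty wedge is a point.
For $m,q\ge2$, the \emph{Moore space} $M(\Z/m,q)$ is the sphere $S^q$ with a $(q+1)$-cell attached by a map of degree $m$.
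Its only nonzero reduced homology group is $H_q=\Z/m$.
We say that a space $X$ \emph{occurs with positive density} if there is $c>0$ such that, with probability tending to one, at least $cn$ components of $G_n$ are homotopy equivalent to $X$.

\subsection{Homotopy types}

The first result holds for every realization of the point process.

\begin{theorem}[Wedges of spheres]\label{thm:wedge}
Let $d=1$ and $\g\le1/2$.
Then every component of the clique complex on a finite subset of $\PP$ is homotopy equivalent to a wedge of spheres.
In particular, the integral homology of $G_n$ and of $G$ is torsion-free.
\end{theorem}

The second result shows that the list of spaces and the range of parameters in Theorem~\ref{thm:wedge} are both sharp.

\begin{theorem}[Prescribed components]\label{thm:torsion}\mbox{}
\begin{enumerate}
\item For all parameters, every wedge of spheres occurs with positive density.
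\item Let $\g>1/2$ or $d\ge2$. Then every finite wedge of spheres and of Moore spaces $M(\Z/m,q)$ with $m\ge2$ and $q\ge16$ occurs with positive density.
\end{enumerate}
\end{theorem}

In case (b), one can therefore prescribe all homology groups of a component.
Any finite sequence $H_1,\dots,H_k$ of finitely generated abelian groups is realized, provided that $H_q$ is free for $q\le15$.

\subsection{Betti numbers and the size of the torsion}

Let $\beta_{n,q}(\mathbb F)$ be the $q$th Betti number of $G_n$ over a field $\mathbb F$.

\begin{corollary}[Dependence on the field]\label{cor:field}
If $d=1$ and $\g\le1/2$, then $\beta_{n,q}(\mathbb F)$ does not depend on $\mathbb F$.
In all other cases, for every prime $p$ and every $q\ge16$ there is $c>0$ such that
\[
\lim_{n\to\infty}\P\big(\beta_{n,q}(\mathbb F_p)-\beta_{n,q}(\mathbb Q)\ge cn\big)=1.
\]
\end{corollary}

This follows from the two theorems and the universal coefficient theorem.
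Indeed, each component contributes a nonnegative amount to the difference, and a copy of $M(\Z/p,q)$ contributes one.

The next result lets the order of the torsion grow with the window.

\begin{theorem}[Torsion of large order]\label{thm:large}
Let $\g>1/2$ or $d\ge2$, and let $q\ge16$.
There is $c>0$ such that, with probability tending to one, $\Z/m$ is a direct summand of $H_q(G_n;\Z)$ for all integers $2\le m\le n^{c/\log\log n}$.
\end{theorem}

\subsection{Model extensions}

In the ADRCM, $\g=1/2$ is also the value at which the degree variance becomes infinite.
To separate the two effects, we let the exponents in~\eqref{eq:edge} vary independently.
Kernels of this form appear in~\cite{hhm}.

\begin{theorem}[Two exponents]\label{thm:ext}
Let $\g,\g'\in(0,1)$ be arbitrary.
Then Theorems~\ref{thm:wedge}, \ref{thm:torsion} and~\ref{thm:large} and Corollary~\ref{cor:field} hold with the conditions $\g\le1/2$ and $\g>1/2$ replaced by $\g\le\g'$ and $\g>\g'$.
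\end{theorem}

The product kernel $\g=\g'$ of geometric inhomogeneous random graphs lies exactly on the boundary.
On the line it never creates torsion, however heavy the degree tails are.
Torsion appears when the birth time of the older endpoint has the larger exponent.

All proofs below are written for general $\g,\g'$, so they also prove Theorem~\ref{thm:ext}.
The constants $c,C>0$ may depend on the model parameters and may change from line to line.

\section{Proof of Theorem~\ref{thm:wedge} -- wedges of spheres}
\label{sec:wedge}

Draw the vertices of a finite graph at distinct points of a circle and its edges as chords.
We call the graph \emph{uncrossing} if, for any two crossing edges $ab$ and $yz$,
\begin{equation}\label{eq:unc}
\text{$ay$ or $bz$ is an edge,}\qquad\text{and}\qquad\text{$az$ or $by$ is an edge.}
\end{equation}
This is a graph version of Kalmanson's four-point inequalities~\cite{kalmanson}.

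\begin{lemma}[The ADRCM is uncrossing]\label{lem:unc}
Let $d=1$ and $\g\le\g'$.
The graph on any finite set of points is uncrossing when the points are placed on the circle in the order of their positions.
\end{lemma}

\begin{proposition}[Uncrossing graphs]\label{pr:unc}
The clique complex of a connected uncrossing graph is homotopy equivalent to a wedge of spheres.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Apply Lemma~\ref{lem:unc} and Proposition~\ref{pr:unc} to each component.
The homology of $G$ is the direct limit of the homology of its finite induced subcomplexes, and a direct limit of torsion-free groups is torsion-free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unc}]
Put $\kappa(h,k):=\rho(1/h,1/k)$.
This function is continuous, symmetric and increasing in each argument.
Moreover,
\[
\frac2\beta\,\partial_h\kappa(h,k)=
\begin{cases}\g\, h^{\g-1}k^{\g'},&k<h,\\ \g' h^{\g'-1}k^{\g},&k>h.\end{cases}
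\]
Since $\g\le\g'$, this derivative is nondecreasing in $k$.
Integrating in $h$ gives
\begin{equation}\label{eq:super}
\kappa(h',k')+\kappa(h,k)\ge\kappa(h',k)+\kappa(h,k')\qquad\text{for }h\le h',\ k\le k'.
\end{equation}

Take four points $(x_i,1/h_i)$ with $x_1\le x_2\le x_3\le x_4$, and suppose that $13$ and $24$ are edges.
Write $\kappa_{ij}:=\kappa(h_i,h_j)$.

If $12$ is not an edge, then $\kappa_{12}<x_2-x_1\le\kappa_{13}$, so $h_2<h_3$.
If $34$ is not an edge, then in the same way $h_3<h_2$.
Hence $12$ or $34$ is an edge.

If $23$ is not an edge, then $\kappa_{23}<x_3-x_2\le\kappa_{13}\wedge\kappa_{24}$, so $h_2<h_1$ and $h_3<h_4$.
By~\eqref{eq:super},
\[
\kappa_{14}\ge\kappa_{13}+\kappa_{24}-\kappa_{23}>(x_3-x_1)+(x_4-x_2)-(x_3-x_2)=x_4-x_1.
\]
Thus $14$ is an edge.
\end{proof}

To prove Proposition~\ref{pr:unc}, we collapse the union of the stars of two adjacent vertices, which is a star cluster in the sense of Barmak~\cite{barmak}.
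The induction ends with the main theorem of~\cite{arcs}:
\emph{the clique complex of the intersection graph of finitely many arcs of a circle is homotopy equivalent to a point, an odd-dimensional sphere, or a wedge of spheres of one even dimension.}

\begin{proof}[Proof of Proposition~\ref{pr:unc}]
Let $H$ be connected and uncrossing, and let $yz$ be an edge.
Let $A$ and $B$ be the sets of vertices on the two open arcs between $y$ and $z$.
Put $\bar A:=A\cup\{y,z\}$, and let $H_A$ be obtained from $H$ by making $\bar A$ a clique.
Define $\bar B$ and $H_B$ in the same way.

\medskip\noindent\textbf{Step 1: $H_A$ and $H_B$ are uncrossing.}
Consider two crossing edges of $H_A$, one of which is new.
Both endpoints of the new edge lie in $\bar A$.
As $\bar A$ is an arc, it also contains an endpoint of the other edge.
So three of the four vertices form a triangle in $H_A$, which implies~\eqref{eq:unc}.

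\medskip\noindent\textbf{Step 2: a wedge decomposition.}
Let $S$ be the union of the closed stars of $y$ and $z$ in $\Cl(H)$.
Their intersection is the closed star of the edge $yz$.
All three stars are cones, so $S$ is contractible.

A clique $\sigma$ lies outside $S$ exactly when it contains a non-neighbor $y'\ne y$ of $y$ and a non-neighbor $z'\ne z$ of $z$.
Here $y'=z'$ is allowed.
Such a clique contains neither $y$ nor $z$.
If $y'$ and $z'$ were on different arcs, the crossing edges $y'z'$ and $yz$ would violate~\eqref{eq:unc}.
This applies to every choice of $y'$ and $z'$ in $\sigma$.
Hence all vertices of $\sigma$ that fail to be adjacent to $y$ or to $z$ lie on one arc.
We call $\sigma$ of \emph{type $A$} or \emph{type $B$} accordingly.

A face of $\sigma$ either lies in $S$ or has the same type as $\sigma$.
Therefore,
\[
\Cl(H)\simeq\Cl(H)/S=X_A\vee X_B,
\]
where the cells of $X_A$ and $X_B$ other than the base point are the cliques of the respective type.

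\medskip\noindent\textbf{Step 3: $X_B\simeq\Cl(H_A)$ and $X_A\simeq\Cl(H_B)$.}
Let $S'$ be the union of the closed stars of $y$ and $z$ in $\Cl(H_A)$.
We show that the cliques of $H_A$ outside $S'$ are the cliques of $H$ of type $B$.
Vertices of $B$ have the same neighbors in both graphs, so a clique of type $B$ lies outside $S'$.

Conversely, let $\sigma$ be a clique of $H_A$ outside $S'$.
It contains non-neighbors $y',z'\in B$ of $y$ and $z$.
For $a\in\sigma\cap A$, the edges $ay'$ and $az'$ of $H$ cross $yz$.
By~\eqref{eq:unc}, both $az$ and $ay$ are edges of $H$.
Now take $a,a'\in\sigma\cap A$ such that $y,a,a',z$ appear in this order.
The edges $ya'$ and $ay'$ of $H$ cross, and $yy'$ is not an edge, so $aa'$ is an edge of $H$.
Hence $\sigma$ is a clique of $H$, and it has type $B$.

It follows that $X_B=\Cl(H_A)/S'\simeq\Cl(H_A)$.
The other claim is symmetric, and so
\begin{equation}\label{eq:split}
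\Cl(H)\simeq\Cl(H_A)\vee\Cl(H_B).
\end{equation}

\noindent\textbf{Step 4: induction on the number of non-edges.}
Suppose that for some edge neither $\bar A$ nor $\bar B$ is a clique.
Then $H_A$ and $H_B$ are connected, uncrossing, and have fewer non-edges than $H$.
In this case~\eqref{eq:split} completes the induction step.

Otherwise, every edge bounds a closed arc whose vertices form a clique.
For a vertex $v$, let $I_v$ be the longest clockwise arc from $v$ to a vertex, shorter than the full circle, whose vertices form a clique.
Two vertices $v,w$ are adjacent if and only if $w\in I_v$ or $v\in I_w$, that is, if and only if $I_v\cap I_w\ne\emptyset$.
The theorem quoted from~\cite{arcs} now applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:torsion} and~\ref{thm:large} -- prescribed components}
\label{sec:prob}

We use two small clusters of points whose distance is almost equal to the connection range.
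Configurations of this kind are familiar from the study of Rips complexes~\cite{cdeg,goff}.
Adjacency between the clusters is decided by second-order terms, which we record as follows.

Color the vertices of a graph $H$ red and blue so that each color class is a clique.
Give each vertex a \emph{location} in $\R^k$ and an \emph{offset} in $\R$.
For a red vertex $(s,\alpha)$ and a blue vertex $(t,\alpha')$, put
\[
\Phi:=|s-t|^2-\alpha-\alpha'.
\]
These data form a \emph{$k$-dimensional diagram} of $H$ with \emph{margin} $\eta\in(0,1]$ if $\Phi\ge\eta$ for all non-adjacent red--blue pairs and $\Phi\le-\eta$ for all adjacent ones.
They form a \emph{one-sided diagram} if $k=1$ and the same holds with $\min\{\Phi,s-t\}$ in place of $\Phi$.
The \emph{size} of a diagram is the largest norm of a location or offset.

The following proposition is the core of the paper.
It is proved in Section~\ref{sec:moore}.

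\begin{proposition}[Moore graphs]\label{pr:moore}
For every $m\ge2$ there is a graph $H^{(m)}$ with $N\le C\log m$ vertices such that $\Cl(H^{(m)})\simeq M(\Z/m,16)$.
It has a one-sided diagram and a two-dimensional diagram, each of size at most $C$ and with margin $cN^{-2}$.
\end{proposition}

We need three further lemmas.
Let $K$ be a box of the form $[-R,R]^d\times[u_0,1]$ with $u_0>0$.
A finite configuration is an \emph{$r$-robust copy of $H$ in $K$} if, whenever each coordinate of each point is moved by at most $r$, the points lie in $K$ and span $H$.

\begin{lemma}[From diagrams to configurations]\label{lem:real}
Suppose that $H$ has a $d$-dimensional diagram, or that $d=1$, $\g>\g'$ and $H$ has a one-sided diagram.
If the diagram has size at most $D$ and margin $\eta$, then $H$ has a $c_D\eta^3$-robust copy in a box $K$ that depends only on the model parameters.
\end{lemma}

\begin{lemma}[Wedges]\label{lem:glue}
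If connected graphs $H_1$ and $H_2$ have robust copies, then so does some graph $H$ with $\Cl(H)\simeq\Cl(H_1)\vee\Cl(H_2)$.
\end{lemma}

\begin{lemma}[Counting components]\label{lem:count}
Let $H$ be a connected graph on $N$ vertices with an $r$-robust copy in $K$, and put $\pi:=r^{(d+1)N}/N!$.
For $n\ge C_K$, the probability that $G_n$ has fewer than $c_K\pi n$ components isomorphic to $\Cl(H)$ is at most $C_K\pi^{-2}n^{\g-1}$.
\end{lemma}

We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Given a diagram of either kind, add a red vertex $(\tau e_1,3\tau^2/2)$ and a blue vertex $(-\tau e_1,3\tau^2/2)$.
The new pair has $\Phi=\tau^2$, and a new vertex and an old one of the other color have $\Phi=-\tau^2/2+O(\tau)$.
Choose $\tau$ large in terms of the size of the diagram.
The two new vertices are then adjacent to all old vertices but not to each other, so the clique complex is replaced by its suspension.
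The margin is preserved, and the new size is bounded in terms of the old one.

Starting from the empty graph, this gives $d$-dimensional diagrams for spheres of all dimensions.
Starting from Proposition~\ref{pr:moore}, it gives one-sided and two-dimensional diagrams for $M(\Z/m,q)$ with $q\ge16$.
A two-dimensional diagram is also $d$-dimensional for every $d\ge2$.
Lemmas~\ref{lem:real}, \ref{lem:glue} and~\ref{lem:count} now prove both parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $q$.
The preceding argument gives a graph for $M(\Z/m,q)$ with $N\le C\log m$ vertices and a $cN^{-6}$-robust copy in a fixed box.
The corresponding value of $\pi$ is at least $\exp(-CN\log N)$.
For $m\le n^{\theta/\log\log n}$ and large $n$, this is at least $n^{-C\theta}$.
Choose $\theta$ with $C\theta\le(1-\g)/4$.
By Lemma~\ref{lem:count}, the probability that $G_n$ has no component homotopy equivalent to $M(\Z/m,q)$ is $O(n^{-(1-\g)/2})$, uniformly in these $m$.
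A union bound over the $n^{o(1)}$ values of $m$ finishes the proof.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Put $\e:=c_0\eta$, where $c_0$ is small in terms of $D$.
Error terms may depend on $D$.

\medskip\noindent\textbf{$d$-dimensional diagrams.}
Put $\rho_0:=\rho(1/3,2/3)$.
Give the red vertex $(s,\alpha)$ the birth time $\frac13(1+\e s_1)^{-d/\g}$ and the position
\[
\rho_0\big(-\tfrac12-\e s_1-\tfrac{\e^2}2(s_1^2-\alpha),\ \e s_2,\dots,\e s_d\big).
\]
Give the blue vertex $(t,\alpha')$ the birth time $\frac23(1+\e t_1)^{-d/\g'}$ and the position
\[
\rho_0\big(\tfrac12+\e t_1+\tfrac{\e^2}2(t_1^2-\alpha'),\ \e t_2,\dots,\e t_d\big).
\]
The connection range of this pair is $\rho_0(1+\e s_1)(1+\e t_1)$.
Expanding the Euclidean norm, we get
\[
\text{distance}-\text{range}=\tfrac12\rho_0\e^2\Phi+O(\e^3).
\]

\noindent\textbf{One-sided diagrams.}
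Put $\rho_0:=\rho(1/2,1/2)$.
Use the birth times $\frac12e^{-\e s}$ and $\frac12e^{-\e t}$, and the positions
\[
-\rho_0\Big(\tfrac12+\e\g s+\tfrac{\e^2\g}2\big((\g+\g')s^2-\g'\alpha\big)\Big),\qquad
\rho_0\Big(\tfrac12+\e\g' t+\tfrac{\e^2\g'}2\big((\g+\g')t^2-\g\alpha'\big)\Big).
\]
Since $(\g s+\g't)^2=(\g+\g')(\g s^2+\g't^2)-\g\g'(s-t)^2$, we have
\begin{align*}
\text{distance}&=\rho_0\,e^{\e(\g s+\g't)}+\tfrac12\rho_0\g\g'\e^2\Phi+O(\e^3),\\
\text{range}&=\rho_0\,e^{\e(\g s+\g't)}\,e^{\e(\g-\g')(t-s)_+}.
\end{align*}
If $s>t$ and $\Phi\ge\eta$, the distance exceeds the range by at least $c\e^2\eta$.
If $\Phi\le-\eta$, the range exceeds the distance by at least $c\e^2\eta$.
If $t-s\ge\eta$, the range exceeds the distance by at least $c\e\eta-O(\e^2)$, because $\g>\g'$.

\medskip
In both constructions, for $c_0$ small, the difference between distance and range of a red--blue pair has the required sign and absolute value at least $c_D\eta^3$.
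Points of the same color are at distance $O(\e)$ and hence adjacent.
All points lie well inside a fixed box, on which $\rho$ is Lipschitz.
This gives the asserted robustness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
For $\lambda>0$, the map $(x,u)\mapsto(\lambda^{(\g+\g')/d}x,u/\lambda)$ preserves~\eqref{eq:edge}.
So we may allow all positive birth times and rescale at the end.

After perturbing and translating the two copies, we may assume the following.
The copy of $H_1$ has a unique vertex $v_1$ with largest first coordinate, at position $0$.
The copy of $H_2$ has a unique vertex $v_2$ with smallest first coordinate, at position $\ell e_1$.
The number $\ell$ is so large that there are no edges between the copies.

Add points at the positions $(j\ell/k)e_1$, $0\le j\le k$, with a common birth time $u_k$ satisfying $\rho(u_k,u_k)=3\ell/(2k)$.
They span a path.
As $k\to\infty$ we have $u_k\to\infty$, so the range between new and old points tends to zero.
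For large $k$, the only edges between new and old points join $v_1$ to an initial segment of the path and $v_2$ to a disjoint final segment.
The path together with $v_1,v_2$ thus spans a contractible complex, which meets $\Cl(H_i)$ only in $v_i$.
Hence the whole complex is homotopy equivalent to the wedge.
Multiplying all birth times by a factor slightly below one makes all comparisons in~\eqref{eq:edge} strict, so the copy is robust.
\end{proof}

The last lemma is the usual isolated-component argument for random geometric complexes, see~\cite{all}, adapted to edges of unbounded length.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
All constants depend on $K$.
Let $U\supseteq K$ be the set of points of $\R^d\times(0,1]$ within connection range of some point of $K$.
Every $(y,v)\in U$ has $|y|^d\le Cv^{-\g}$.
Hence $|U|<\infty$, and for $\ell\ge1$,
\begin{equation}\label{eq:tail}
\big|U\cap\{|y|\ge\ell\}\big|\le C\int_0^{C\ell^{-d/\g}}v^{-\g}\,\mathrm dv\le C\ell^{-d(1-\g)}.
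\end{equation}

Let $z$ range over the points of $3R\Z^d$ for which $z+[-R,R]^d$ lies in the window.
Their number is of order $n$.
Let $E_z$ be the event that $\PP\cap(z+U)$ consists of $N$ points which lie in $z+K$ and span a graph isomorphic to $H$.
Then $\P(E_z)\ge e^{-|U|}\pi$.
On $E_z$, these points form a component of $G_n$, and different $z$ give different components.

For $z\ne z'$, put $V:=(z+U)\cap(z'+U)$.
Resampling $\PP$ in $V$ turns $E_{z'}$ into an event independent of $E_z$.
It changes the configuration with probability at most $2|V|$.
By~\eqref{eq:tail}, the covariance of the two indicators is therefore at most $C|z-z'|^{-d(1-\g)}$.
So the number of events that occur has mean at least $c\pi n$ and variance at most $Cn^{1+\g}$.
Chebyshev's inequality gives the claim.
\end{proof}

\section{Proof of Proposition~\ref{pr:moore} -- Moore spaces in a fixed degree}
\label{sec:moore}

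In Section~\ref{ss:prog}, we describe a two-dimensional complex $X_m$ with first homology $\Z/m$ by five weights that change over time.
In Section~\ref{ss:graph}, we turn the weights into a graph with the same homology, shifted by $15$ degrees.
In Section~\ref{ss:diag}, we give the two diagrams.

\subsection{A complex generated by five weights}
\label{ss:prog}

Start from the complete graph on $[5]:=\{1,\dots,5\}$, viewed as a one-dimensional complex, and allow two instructions.
\begin{itemize}
\item $\new(ij)$ adds another edge between $i$ and $j$, which becomes the \emph{current} edge between them.
\item $\fil(ijl)$ attaches a triangle along the three current edges between $i$, $j$ and $l$.
\end{itemize}

\begin{lemma}[A short program]\label{lem:prog}
A sequence of $O(\log m)$ instructions produces a complex $X_m$ whose only nonzero reduced homology group is $H_1(X_m)=\Z/m$.
\end{lemma}

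The proof uses repeated doubling, a standard way to obtain large torsion from few cells; see~\cite{newman}.

\begin{proof}
We never renew an edge at the vertex $5$.
For distinct $i,j\le4$, let $[ij]=-[ji]$ be the homology class of the loop $5\to i\to j\to5$ along current edges.
Apply $\fil(ij5)$ to the five pairs $\{i,j\}\ne\{3,4\}$.
The result is homotopy equivalent to a circle with generator $g:=[34]$, and $[12]=0$.

The instruction $\new(ij)$, followed by $\fil(ij5)$ or by $\fil(ijl)$ with $l\le4$, does not change the homotopy type.
It performs the assignment $[ij]\leftarrow0$ or $[ij]\leftarrow[il]+[lj]$, respectively.
Suppose that $[12]=kg$.
We can give $[13]$ the value $0$ directly, or the value $kg$ by $[23]\leftarrow0$ and $[13]\leftarrow[12]+[23]$.
After that, perform
\[
[14]\leftarrow0,\qquad[42]\leftarrow[41]+[12],\qquad[32]\leftarrow[34]+[42],\qquad[12]\leftarrow[13]+[32].
\]
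This replaces $k$ by $k+1$ or by $2k+1$, and it keeps $[34]=g$.
After $O(\log m)$ rounds we reach $k=m$.
A final instruction $\fil(125)$ attaches a disk along $mg$.
\end{proof}

Next, we encode the program by weight vectors $w^0,\dots,w^T\in\{6,8,10\}^5$, where $T=O(\log m)$.
All weights equal $8$ at the start and after each instruction.
For $\new(ij)$, raise $w_i$ and $w_j$ to $10$ and then return them to $8$.
For $\fil(ijl)$, lower $w_i,w_j,w_l$ to $6$ and then return them to $8$.
Only one weight is changed per step.

Call $J\subseteq[5]$ \emph{light} at time $k$ if
\[
w^k(J):=\sum_{i\in J}w_i^k\le19.
\]
A \emph{lifetime} of $J$ is a maximal interval of times at which $J$ is light.
The empty set and the singletons are always light, and sets with more than three elements never are.
A pair is light unless both its weights are $10$.
A triple is light only if all its weights are $6$.
Hence the cells of $X_m$ with vertex set $J$ correspond to the lifetimes of $J$, and the faces of a cell are the lifetimes that contain it.
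The augmented cellular chain complex of $X_m$ is thus
\begin{equation}\label{eq:life}
\widetilde C_{j-1}(X_m)=\bigoplus_{|J|=j}\Z\{\text{lifetimes of }J\},
\end{equation}
with the alternating sum of the containment maps as differential.

\subsection{The graph and its homology}
\label{ss:graph}

Put $L:=100(T+1)$, and extend the weights by $w^k:=w^0$ for $k<0$ and $w^k:=w^T$ for $k>T$.
Define $f_i\colon\Z\to\Z$ by
\[
f_i(x):=x+w_i^k\qquad\text{for }100k\le x<100(k+1),
\]
with one exception: if $w_i^k<w_i^{k-1}$, then $f_i(100k):=100k+w_i^k+1$.
The exception makes $f_i$ nondecreasing.
Moreover, $x<f_i(x)\le x+10$.

The graph $H=H^{(m)}$ has twenty groups of vertices.
For $i\in[5]$, the \emph{main} groups $A_i,B_i$ are copies of $\{0,\dots,L\}$, and the \emph{auxiliary} groups $Y_i,Z_i$ are copies of $\{-10,\dots,L+10\}$.
All pairs of vertices are adjacent, except for the following:
\begin{equation}\label{eq:rules}
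\begin{aligned}
&a\in A_i,\ b\in B_i,\ a>b;&\qquad&a\in A_i,\ y\in Y_i,\ a>y;\\
&b\in B_i,\ a\in A_{i+1},\ b>a\quad(i\le4);&&y\in Y_i,\ z\in Z_i,\ f_i(y)>z;\\
&b\in B_5,\ a\in A_1,\ b>a+19;&&z\in Z_i,\ b\in B_i,\ z>b.
\end{aligned}
\end{equation}
We color $B_i,Y_i$ red and $A_i,Z_i$ blue.
Both color classes are cliques, and the number $N$ of vertices is of order $L=O(\log m)$.

The idea is that the labels of a clique can only increase along $A_1,B_1,\dots,A_5,B_5$, by at most $19$ in total.
Passing through both $Y_i$ and $Z_i$ uses up $w_i$ of this budget.

\begin{lemma}[Homology of the graph]\label{lem:hom}
For all $q$, we have $\widetilde H_q(\Cl(H);\Z)\cong\widetilde H_{q-15}(X_m;\Z)$.
\end{lemma}

\begin{proof}
Let $M$ be the clique complex on the main vertices.
Let $M_i\subseteq M$ consist of the cliques $\sigma$ with $f_i(a)\le b$ for all $a\in\sigma\cap A_i$ and $b\in\sigma\cap B_i$.
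A clique that misses $A_i$ or $B_i$ belongs to $M_i$.
Put $M_J:=\bigcap_{i\in J}M_i$ and $M_\emptyset:=M$.

\medskip\noindent\textbf{Step 1: removing the auxiliary vertices.}
For $\sigma\in M$, including $\sigma=\emptyset$, let $\Lambda_i(\sigma)$ be the clique complex on the vertices of $Y_i\cup Z_i$ adjacent to all of $\sigma$.
These are the $y\ge\max(\sigma\cap A_i)$ and the $z\le\min(\sigma\cap B_i)$.
They always include the non-adjacent vertices $y_i^*:=L+10$ and $z_i^*:=-10$.

If $\sigma\notin M_i$, then no such $y$ is adjacent to such a $z$.
So $\Lambda_i(\sigma)$ consists of two disjoint simplices and deformation retracts to $\{y_i^*,z_i^*\}$.

If $\sigma\in M_i$, then the smallest such $y$ and the largest such $z$ are adjacent.
When $\sigma$ misses $A_i$ or $B_i$, this follows from $f_i(-10)\le0$ and $f_i(L)\le L+10$.
The closed neighborhood of every other $y$ is contained in that of the smallest one, and similarly for $z$.
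Deleting these dominated vertices leaves an edge, so $\Lambda_i(\sigma)$ is contractible.

Now filter the augmented chain complex of $\Cl(H)$ by the number of main vertices in a simplex.
The associated graded complex is the direct sum over $\sigma\in M$ of the augmented chain complexes of the joins $\Lambda_1(\sigma)*\dots*\Lambda_5(\sigma)$, shifted by $|\sigma|$.
The join is contractible if $\sigma\in\bigcup_iM_i$.
Otherwise it has the homology of $S^4$, generated by the cycle $\zeta:=(y_1^*-z_1^*)*\dots*(y_5^*-z_5^*)$, which does not depend on $\sigma$.
The first page of the spectral sequence thus has a single nonzero row, with basis $\sigma*\zeta$ for $\sigma\notin\bigcup_iM_i$.
As $\partial(\sigma*\zeta)=(\partial\sigma)*\zeta$, this row is the relative chain complex of $(M,\bigcup_iM_i)$.
Therefore,
\[
\widetilde H_q(\Cl(H))\cong H_{q-5}\Big(M,\bigcup_iM_i\Big).
\]

For a clique $\sigma\in M_J$ that meets all ten main groups, form the product of the ten simplices $\sigma\cap A_i$ and $\sigma\cap B_i$.
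These products are the cells of a polytopal complex $\Pi_J$, and the cell of $\sigma$ has dimension $\dim\sigma-9$.
Every clique outside $\bigcup_iM_i$ meets all ten groups.
So the relative chain complexes of $(M,\bigcup_iM_i)$ and $(\Pi_\emptyset,\bigcup_i\Pi_{\{i\}})$ are isomorphic up to a shift by $9$, and
\begin{equation}\label{eq:shift}
\widetilde H_q(\Cl(H))\cong H_{q-14}\Big(\Pi_\emptyset,\bigcup_i\Pi_{\{i\}}\Big).
\end{equation}

\noindent\textbf{Step 2: the components of $\Pi_J$ are contractible.}
Put $f_i^J:=f_i$ for $i\in J$ and $f_i^J:=\mathrm{id}$ otherwise.
The vertices of $\Pi_J$ are the tuples $v=(a_1,b_1,\dots,a_5,b_5)\in\{0,\dots,L\}^{10}$ with
\begin{equation}\label{eq:low}
b_i\ge f_i^J(a_i)\quad(i\le5),\qquad a_{i+1}\ge b_i\quad(i\le4),\qquad a_1\ge(b_5-19)\vee0.
\end{equation}
This gives one lower bound for each coordinate.
Call $v$ \emph{tight} if all ten inequalities are equalities.

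Each cell has a top vertex, formed by the maxima of its ten factors.
Let $Q(v)$ be the product, over the ten coordinates, of the simplex spanned by the integers between the lower bound in~\eqref{eq:low} and the coordinate of $v$.
Since all lower bounds are nondecreasing functions, the cells with top vertex $v$ are exactly the faces of $Q(v)$ that contain $v$.

Build $\Pi_J$ by adding these cells in order of increasing coordinate sum of $v$.
If $v$ is tight, we add an isolated point.
Otherwise, we attach $Q(v)$ along the union of its facets that miss $v$.
There is one such facet for each factor of positive dimension, and all their intersections are nonempty products of simplices.
Their union is therefore contractible, and the attachment is a homotopy equivalence.
Hence every component of $\Pi_J$ is contractible and contains exactly one tight vertex.

\medskip\noindent\textbf{Step 3: the components of $\Pi_J$ are the lifetimes of $J$.}
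For $x\in\{0,\dots,L\}$, put
\[
W_J(x):=f_5^J\circ\dots\circ f_1^J(x)-x.
\]
Let $100k-51\le x\le100k+49$, and let $i$ be the index of the weight that changes at time $k$.
In the composition, all five functions are evaluated in $[100k-51,100k+89]$.
On this range, $f_j$ is a translation for $j\ne i$.
So $W_J$ is constant if $i\notin J$.
If $i\in J$, then $W_J(x)=f_i(x+\ell)-(x+\ell)+w^k(J\setminus\{i\})$ for a constant $\ell\in[0,40]$.

Thus $W_J$ moves monotonically from $w^{k-1}(J)$ to $w^k(J)$ on this interval.
Both values are even.
An increase is a single jump, whereas a decrease takes the intermediate odd value exactly once.
For $x\le49$ and $x\ge100T+49$, the function $W_J$ is constant.
Call a maximal interval of $\{x:W_J(x)\le19\}$ a \emph{run}.
We have shown two facts:
\begin{enumerate}
\item the map $k\mapsto100k+49$ induces a bijection between lifetimes and runs;
\item the positive left endpoints of runs are exactly the solutions of $W_J(x)=19$, and they are at most $100T$.
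\end{enumerate}

By~\eqref{eq:low}, every vertex of $\Pi_J$ has $W_J(a_1)\le19$.
An edge of $\Pi_J$ changes one coordinate, and all intermediate values of that coordinate also give vertices.
So on each component, $a_1$ stays within one run.

A tight vertex is determined by $a_1=x$.
It exists exactly when $W_J(x)=19$, or when $x=0$ and $W_J(0)\le19$.
The upper bound $L$ plays no role, since then $x+19\le L$.
By (b), each run carries exactly one tight vertex, and by Step~2 it carries exactly one component.
With (a), this identifies the components of $\Pi_J$ with the lifetimes of $J$.
Since the identification only uses $a_1$, it is compatible with the inclusions $\Pi_J\subseteq\Pi_{J'}$ for $J'\subseteq J$.

\medskip\noindent\textbf{Step 4: conclusion.}
We finish with the multinerve argument of~\cite{cgg}.
Since $\Pi_J=\bigcap_{i\in J}\Pi_{\{i\}}$, the Mayer--Vietoris sequence of cellular chain complexes
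\[
\cdots\to\bigoplus_{|J|=2}C_*(\Pi_J)\to\bigoplus_{|J|=1}C_*(\Pi_J)\to C_*(\Pi_\emptyset)\to C_*\Big(\Pi_\emptyset,\bigcup_i\Pi_{\{i\}}\Big)\to0
\]
is exact.
By Steps~2 and~3, the homology of $\Pi_J$ is concentrated in degree zero, where it is free on the lifetimes of $J$.
Hence $H_j(\Pi_\emptyset,\bigcup_i\Pi_{\{i\}})$ is the homology of the complex~\eqref{eq:life} at $|J|=j$, which is $\widetilde H_{j-1}(X_m)$.
Together with~\eqref{eq:shift}, this proves the lemma.
\end{proof}

\subsection{The two diagrams}
\label{ss:diag}

\begin{proof}[Proof of Proposition~\ref{pr:moore}]
By Lemmas~\ref{lem:prog} and~\ref{lem:hom}, the only nonzero reduced homology group of $\Cl(H)$ is $H_{16}=\Z/m$.
The complements of the red simplex and of the blue simplex are open sets covering $\Cl(H)$.
Each deformation retracts to the other simplex.
So $\Cl(H)$ is homotopy equivalent to a suspension, and its fundamental group is free.
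As $H_1=0$, it is simply connected.
By the uniqueness of Moore spaces~\cite[Example~4.34]{hatcher}, we get $\Cl(H)\simeq M(\Z/m,16)$.

For the diagrams, put $\delta:=c_1L^{-2}$ with a small absolute constant $c_1$.

\medskip\noindent\textbf{The one-sided diagram.}
Put $\theta_1:=17$ and $\theta_i:=1/2$ for $i\ge2$, and use the following values.
\begin{center}
\begin{tabular}{llll}
\toprule
vertex&color&location&offset\\
\midrule
$a\in A_i$&blue&$2i-2+\delta(a+\theta_i)$&$-24i+\delta(1-6a-4\theta_i)$\\
$y\in Y_i$&red&$2i-1+\delta f_i(y)$&$24i+1+\delta(2f_i(y)+4y+2\theta_i+1)$\\
$z\in Z_i$&blue&$2i-1+\delta(z+\frac12)$&$-24i-3+\delta(1-6z)$\\
$b\in B_i$&red&$2i+\delta b$&$24i+4+6\delta b$\\
\bottomrule
\end{tabular}
\end{center}

First set $\delta=0$, and consider a blue group with index $i$ and a red group with index $i+j$.
If $j<0$, then $s-t\le-1$, except for the pairs $(A_i,B_{i-1})$, which have $s=t$ and $\Phi=20$.
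For $0\le j\le4$,
\[
\begin{gathered}
\Phi(A_i,Y_{i+j})=\Phi(Z_i,B_{i+j})=4j(j-5),\\
\Phi(A_i,B_{i+j})=4j(j-4),\qquad\Phi(Z_i,Y_{i+j})=4j^2-24j+2.
\end{gathered}
\]
So all red--blue pairs of groups that do not appear in~\eqref{eq:rules} have $\min\{\Phi,s-t\}\le-1$.
For our value of $\delta$, these quantities change by only $O(\delta L)$.

The pairs $(A_{i+1},B_i)$ and $(Z_i,Y_i)$ have $\Phi\ge1$.
For them, $s-t$ equals $\delta(b-a-\frac12)$ and $\delta(f_i(y)-z-\frac12)$, respectively.
The remaining pairs have $s-t\ge1/2$, and up to an error $O(\delta^2L^2)$,
\[
\Phi=\begin{cases}
2\delta\,(a-b-\frac12)&\text{for }(A_i,B_i),\\
4\delta\,(a-y-\frac12)&\text{for }(A_i,Y_i),\\
4\delta\,(z-b-\frac12)&\text{for }(Z_i,B_i),\\
14\delta\,(b-a-19-\frac12)&\text{for }(A_1,B_5).
\end{cases}
\]
All signs agree with~\eqref{eq:rules}.
For small $c_1$, this is a one-sided diagram of bounded size with margin $\delta/2$.

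\medskip\noindent\textbf{The two-dimensional diagram.}
Write $\Phi=\ell(s)-h$, where $h:=\alpha-|s|^2$ and $\ell(s):=|t|^2-2\langle s,t\rangle-\alpha'$.
A red vertex is then an arbitrary point $s\in\R^2$ with a height $h$, and a blue vertex is an arbitrary affine function $\ell$ on $\R^2$.

We first give all vertices of a group the same data.
Place $Y_1,B_1,\dots,Y_5,B_5$ in this order at the corners of a regular decagon, with height $1$ at each $Y_i$ and height $0$ at each $B_i$.
Read indices modulo $5$.
Let $\ell_{A_i}$ be $1$ at $Y_i$ and $0$ at $B_{i-1}$ and $B_i$.
It is negative at the other corners.
Let $\ell_{Z_i}:=\ell_{A_i}-g_i$, where the affine function $g_i$ vanishes at $Y_i$ and $B_i$ and is positive at the other corners.
Then $\Phi=0$ for the pairs of groups in~\eqref{eq:rules}, and $\Phi<0$ for all other red--blue pairs.

Now replace the data of the individual vertices by $(s+\delta\dot s,h+\delta\dot h)$ and $\ell+\delta\dot\ell$.
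For the pairs of groups in~\eqref{eq:rules},
\[
\Phi=\delta\,\dot\ell(s)+\delta\big(\langle\nabla\ell,\dot s\rangle-\dot h\big)+\delta^2\langle\nabla\dot\ell,\dot s\rangle.
\]
A blue group is paired with at most three corners, and these are affinely independent.
So the values $\dot\ell(s)$ can be prescribed freely.

A red group is paired with at most three functions, and their gradients are affinely independent as well.
At $Y_i$ this holds because $\nabla g_i\ne0$.
At $B_i$, the functions $\ell_{A_i},\ell_{Z_i},\ell_{A_{i+1}}$ all vanish.
A dependence would therefore make $\ell_{A_{i+1}}-\ell_{A_i}$ a multiple of $g_i$, which is false at $Y_i$.
So the values $\langle\nabla\ell,\dot s\rangle-\dot h$ can also be prescribed freely.

Each rule in~\eqref{eq:rules} can be written as $\varphi+\psi>0$, where $\varphi$ depends on the blue label, $\psi$ depends on the red label, both are $O(L)$, and $\varphi+\psi\in\Z+\frac12$.
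Prescribe these values.
The dotted quantities are then $O(L)$, and $\Phi=\delta(\varphi+\psi)+O(\delta^2L^2)$.
For small $c_1$, this is a two-dimensional diagram of bounded size with margin $\delta/4$.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conc}

We determined the parameters for which all finite components of the ADRCM are wedges of spheres: the model must be one-dimensional, with $\g\le1/2$.
In this phase, the Betti numbers are a complete homotopy invariant of a component.
Everywhere else, the model produces arbitrary torsion in each degree $q\ge16$.
The values of $\g$ fitted to vertex degrees in~\cite{hj} range from $0.50$ to $0.72$, so they lie at or beyond the transition.

Our description of the second phase is not a full classification.
We do not claim that the degree $16$ is optimal, and we do not know whether $H_1$ can have torsion when $d=1$ and $\g>1/2$.
We also do not know whether, in that regime, every finite complex occurs after sufficiently many suspensions.

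Finally, the densities given by our proof are extremely small, and we would not expect these particular components to appear in a simulation.
It would be interesting to find the smallest configuration with torsion, and the true growth of the largest torsion order in a window of volume $n$.

\end{document}
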